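\documentclass[prd,aps,amssymb,onecolumn,notitlepage]{revtex4-1}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Polar master equations and nonradial instabilities of massive static phantom wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We decouple the polar perturbations of Ellis--Bronnikov wormholes with mass $M$ and throat parameter $r_0$ into Schr\"odinger--like equations with elementary potentials. We prove that every wormhole with $M\neq0$ has exactly one unstable dipole mode, whose growth rate is asymptotic to $3|M|/r_0^2$ for small masses. Every multipole $l\ge2$ has exactly two unstable modes when $|M|/r_0>\sqrt{(l-1)l(l+1)(l+2)}/(2l+1)$. The two modes merge at this mass, and just below it they form an oscillating unstable pair. Conversely, there are no unstable modes for large $l$ at fixed mass, nor for any $l\ge2$ at small mass.
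\end{abstract}

\maketitle

\section{Introduction}

Traversable wormholes join two asymptotic regions through a throat, which in general relativity must be held open by matter that violates the null energy condition \cite{MT}. The standard examples are the static solutions of Ellis and Bronnikov \cite{Ellis,Bronnikov}, where this matter is a massless phantom field. Since they can carry mass, they serve as models of black hole mimickers, and binaries of them have recently been evolved in numerical relativity \cite{Shirokov}.

Their radial perturbations are well understood. Each wormhole has precisely one unstable radial mode, as proved by Gonz\'alez, Guzm\'an and Sarbach \cite{GGS} (see also \cite{SH,CPS}). Bl\'azquez-Salcedo, Chew and Kunz \cite{BCK} computed the radial, test scalar and axial modes of the massive wormholes. They found the scalar and axial modes to be damped and, for large masses, close to those of a Schwarzschild black hole.

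The polar perturbations are harder, because the metric couples to the phantom field and the energy is indefinite. Azad {\it et al.} \cite{Azad} reduced them to the axial equation in the massless case. For nonzero mass they solved a coupled system numerically and found two damped branches, while for the dipole they obtained the test scalar equation in a particular gauge. Recently Bl\'azquez-Salcedo {\it et al.} \cite{Charged} followed the coupled system to larger masses. They discovered numerically that one $l=2$ branch becomes unstable for $M/r_T\gtrsim0.3$, where $r_T$ is the throat radius, and suggested that an $l=3$ branch does so at a larger mass. For general Einstein--scalar backgrounds, Jansen, Rostworowski and Rutkowski \cite{JRR} derived coupled master equations. These separate only in special cases, such as the Reissner--Nordstr\"om black hole \cite{Moncrief}.

In this paper we show that the polar equations of the massive wormholes do separate, with one master equation for each zero of a quadratic polynomial. We then prove that each real zero gives exactly one unstable mode. This establishes the $l=2$ instability and the suggested $l=3$ instability, and extends them to all multipoles with a closed-form mass bound. It also reveals a dipole instability at every nonzero mass, which to our knowledge has not been noticed before. All our results are analytical.

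\section{Phantom Wormholes}

We use the conventions of \cite{BCK}, with their constant $C$ written as $2M$. The field equations
\begin{equation}
R_{\mu\nu}=-2\partial_\mu\phi\,\partial_\nu\phi\,,\qquad \Box\phi=0
\end{equation}
are solved by
\begin{equation}
ds^2=-e^fdt^2+e^{-f}\left[dr^2+\Delta\,(d\theta^2+\sin^2\theta\,d\varphi^2)\right],\qquad \Delta=r^2+r_0^2\,,
\end{equation}
\begin{equation}
f=\frac{2M}{r_0}\left[\arctan\frac{r}{r_0}-\frac\pi2\right],\qquad \phi'=\frac{Q}{\Delta}\,,\qquad Q^2=M^2+r_0^2\,.
\end{equation}
Here $r_0>0$, $-\infty<r<\infty$, and a prime denotes $d/dr$. The mass at $r=+\infty$ is $M$, and the mass at the other end has the opposite sign. The circumferential radius is $R=e^{-f/2}\Delta^{1/2}$, and the tortoise coordinate $x$ obeys $dx/dr=e^{-f}$.

We define
\begin{equation}
\rho=r-M\,,\qquad \sigma=r-2M\,,\qquad B=\frac{e^{2f}}{\Delta}\,,
\end{equation}
so that
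\begin{equation}
f'=\frac{2M}{\Delta}\,,\qquad \frac{R'}{R}=\frac{\rho}{\Delta}\,,\qquad \frac{B'}{B}=-\frac{2\sigma}{\Delta}\,.
\end{equation}
The throat lies at $\rho=0$, with $r_T=R(M)$, and the photon sphere at $\sigma=0$. The reflection $(r,M)\to(-r,-M)$ shifts $f$ by a constant and therefore multiplies all frequencies by a positive number. We may thus assume $M\ge0$ in the proofs.

\section{Perturbations of the wormhole}

We consider perturbations proportional to $Y_{lm}e^{-i\omega t}$ with $\omega\neq0$, and write
\begin{equation}
L=l(l+1)\,,\qquad \mu=L-2\,,\qquad E=\omega^2/B\,.
\end{equation}
An {\it unstable mode} is a smooth solution with $\im\omega>0$ that is not pure gauge and decays exponentially, together with its derivatives, at both ends. For $\im\omega>0$ this decay is the outgoing wave condition. Modes are counted up to linear dependence and, unless stated otherwise, at fixed $l$ and $m$.

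\subsection{Polar Perturbations}

For $l\ge1$ we use the Regge--Wheeler gauge \cite{RW},
\begin{align}
h_{\mu\nu}dx^\mu dx^\nu&=\left[e^fH\,dt^2-2i\omega e^{-f}W\,dt\,dr+e^{-f}H_2\,dr^2+R^2K\,(d\theta^2+\sin^2\theta\,d\varphi^2)\right]Y_{lm}e^{-i\omega t}\,,\nonumber\\
\delta\phi&=\frac{v}{2Q}\,Y_{lm}e^{-i\omega t}\,.\label{ansatz}
\end{align}
For $l\ge2$ this fixes the gauge completely, and the trace-free angular equation gives $H_2=H$. For $l=1$ we impose $H_2=H$ as a further gauge condition (see Sec.~\ref{sec:dip}).

The $t\theta$, $tr$ and $r\theta$ equations are
\begin{align}
W'&=H+K\,,\label{e1}\\
\Delta K'&=\rho H-\sigma K+\tfrac12LW+v\,,\label{e2}\\
\Delta(H-K)'&=-2MH-EW-2v\,,\label{e3}
\end{align}
in agreement with Eqs.~(36)--(39) of \cite{Charged} at zero electric charge. The trace of the angular equations is
\begin{equation}
\left[\Delta K'+2\rho(K-H)\right]'+E\left(K-2\rho W/\Delta\right)=LK\,.
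\end{equation}
With Eqs.~(\ref{e1})--(\ref{e3}) it becomes
\begin{equation}
2\Delta v'+(4r-2M)v+(\mu\Delta+6M\rho)H+LMW-(\mu\Delta+2M\sigma)K+2E(\Delta K-\rho W)=0\,.\label{e4}
\end{equation}

No further equations are needed. If Eqs.~(\ref{e1})--(\ref{e4}) hold, the tensor ${\cal E}_{\mu\nu}=\delta(R_{\mu\nu}+2\partial_\mu\phi\,\partial_\nu\phi)$ can only have $tt$ and $rr$ components. The Bianchi identity reads
\begin{equation}
\nabla^\mu{\cal E}_{\mu\nu}-\tfrac12\nabla_\nu{\cal E}^\mu{}_\mu=2\,\delta(\Box\phi)\,\partial_\nu\phi\,.
\end{equation}
Its angular components give ${\cal E}^\mu{}_\mu=0$, and its $t$ component then gives ${\cal E}_{tt}={\cal E}_{rr}=0$. Its $r$ component yields the scalar field equation, which takes the form
\begin{equation}
(\Delta v')'+(E-L)v=-\frac{4Q^2}{\Delta}(v+MH)\,.\label{KG}
\end{equation}

Thus the polar perturbations obey a first order system for $(W,K,H,v)$ with a four-dimensional space of solutions. Its coefficients, and hence its solutions, are analytic in the complex $r$ plane cut along the imaginary axis for $|\im r|\ge r_0$.

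\subsection{Master Equations}\label{sec:master}

The decoupling is governed by the polynomial
\begin{equation}
D=L\Delta-2\rho\sigma=\mu\Delta+6M\rho+2Q^2=\mu\rho^2+2(L+1)M\rho+LQ^2\,.\label{D}
\end{equation}
For $l\ge2$ its zeros are
\begin{equation}
a_\pm=\frac{-3M\pm(2l+1)\sqrt{M^2-M_l^2}}{\mu}\,,\qquad
M_l=\frac{\sqrt{(l-1)l(l+1)(l+2)}}{2l+1}\,r_0\,.\label{roots}
\end{equation}
They are real for $|M|\ge M_l$ and complex conjugate for $|M|<M_l$. For $l=1$ and $M\ne0$ there is one zero,
\begin{equation}
a=\frac{2M^2-r_0^2}{3M}\,.\label{root1}
\end{equation}

Let $a$ be any zero of $D$, and let $\Delta_a,\rho_a,\sigma_a$ denote values at $r=a$. Equation (\ref{D}) shows that none of them vanishes. We put
\begin{equation}
\eps=\frac1{r-a}\,,\qquad \lambda=\frac{LQ^2}{2\rho_a}\,.
\end{equation}
The last and the first form of $D$ give, respectively,
\begin{equation}
\eps D=\mu\rho-2\lambda\,,\qquad \lambda\Delta_a=Q^2\sigma_a\,.\label{ids}
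\end{equation}
With the zero $a$ we associate the master equation
\begin{equation}
(\Delta\Phi')'+E\Phi=U_a\Phi\,,\qquad U_a=\mu-\frac{4M}{r-a}+\frac{2\Delta}{(r-a)^2}\,.\label{master}
\end{equation}
For $Z=R\Phi$ this is a Schr\"odinger--like equation,
\begin{equation}
Z_{xx}+(\omega^2-V_a)Z=0\,,\qquad
V_a=e^{2f}\left[\frac{L-1}{\Delta}-\frac{\rho^2}{\Delta^2}-\frac{4M}{\Delta\,(r-a)}+\frac{2}{(r-a)^2}\right].\label{schr}
\end{equation}

We claim that every solution $\Phi$ gives a solution of Eqs.~(\ref{e1})--(\ref{e4}). With $P=\Phi'+\eps\Phi$, it is
\begin{equation}
W=\Delta P+\sigma\Phi\,,\quad K=\rho P+\tfrac12L\Phi\,,\quad v=Q^2P+\lambda\Phi\,,\quad
H=\eps W-MP+\left(\tfrac12\mu-E\right)\Phi\,.\label{rec}
\end{equation}
To verify this, write Eq.~(\ref{master}) as
\begin{equation}
\Phi'=P-\eps\Phi\,,\qquad \Delta P'=(\eps\Delta-2r)P+(\mu+2\eps\sigma-E)\Phi\,,\label{first}
\end{equation}
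and note that $E'=2\sigma E/\Delta$. Differentiating Eq.~(\ref{rec}) gives
\begin{align}
W'&=\eps W+\sigma P+(L-1-E)\Phi=H+K\,,\label{Wp}\\
\Delta K'-\rho H+\sigma K-\tfrac12LW&=Q^2P+\tfrac12(\mu\rho-\eps D)\Phi\,,\\
\Delta(H-K)'+2MH+EW&=-2Q^2P-(\mu\rho-\eps D)\Phi\,.
\end{align}
By Eq.~(\ref{ids}) these are Eqs.~(\ref{e1})--(\ref{e3}). In Eq.~(\ref{e4}) we insert
\begin{align}
\Delta K-\rho W&=\tfrac12D\Phi\,,\label{X}\\
\Delta P'&=H+(M-2r)P+\left(\tfrac12\mu+\eps\sigma\right)\Phi\,.
\end{align}
Then $H$ and $E$ occur only in the combination $D(H+E\Phi)=(\mu\rho-2\lambda)W+D(\tfrac12\mu\Phi-MP)$. The coefficient of $P$ becomes $M(L\Delta-2\rho\sigma-D)=0$. The coefficient of $\Phi$ becomes
\begin{equation}
\mu Q^2+2\eps(\sigma Q^2-\lambda\Delta)+2\lambda(r+M)=LQ^2-2\lambda\rho_a=0\,,
\end{equation}
where we used $\eps(\sigma Q^2-\lambda\Delta)=Q^2-\lambda(r+a)$, which follows from Eq.~(\ref{ids}). This proves the claim.

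The singularity of the master equation at $r=a$ is only apparent. The functions (\ref{rec}) solve a regular system, so they continue analytically through $a$, and $\Phi$ is meromorphic by Eq.~(\ref{X}). The exponents of Eq.~(\ref{master}) at $a$ are $-1$ and $2$. Hence every solution has at most a simple pole there, and it generates a perturbation that is smooth for all real $r$. Solutions of the master equation are always understood in this meromorphic sense.

It remains to show that all perturbations arise in this way. Consider
\begin{equation}
G=\frac{2(\Delta K-\rho W)}{D}\,,\qquad \psi=v-\frac{Q^2}{\Delta}(W-\sigma G)\,.\label{Gpsi}
\end{equation}
The solution (\ref{rec}) has $G=\Phi$ and $\psi=\lambda\Phi$. For $l\ge2$ and $|M|\neq M_l$ the two zeros have different values $\lambda_\pm$. From the sum of the solutions generated by $\Phi_+$ and $\Phi_-$ we then recover
\begin{equation}
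\Phi_\pm=\frac{\psi-\lambda_\mp G}{\lambda_\pm-\lambda_\mp}\,.\label{inv}
\end{equation}
These sums therefore form a four-dimensional space, which is the whole space of solutions. The coefficients in Eqs.~(\ref{rec}) and (\ref{Gpsi}) grow at most polynomially, so exponential decay is preserved in both directions.

{\it Thus for $l\ge2$ and $|M|\ne M_l$ the polar perturbations are equivalent to the two independent equations (\ref{schr}) with $a=a_\pm$, and the unstable modes correspond to their decaying solutions.}

\subsection{Dipole Perturbations}\label{sec:dip}

For $l=1$ the form (\ref{ansatz}) is preserved by the gauge vector
\begin{equation}
\xi_{t,r}=\tfrac12R^2\,\partial_{t,r}\left(\zeta Y_{1m}e^{-i\omega t}\right),\qquad
\xi_{\theta,\varphi}=-\tfrac12R^2\,\partial_{\theta,\varphi}\left(\zeta Y_{1m}e^{-i\omega t}\right),
\end{equation}
with arbitrary $\zeta(r)$. It changes $H_2-H$ by $(\Delta\zeta')'+E\zeta$. This is the wave operator of an $l=0$ test scalar, whose spatial part is self-adjoint and nonnegative. For $\im\omega>0$ we have $\omega^2\notin[0,\infty)$, so a decaying perturbation is brought to $H_2=H$ by a unique decaying $\zeta$.

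The two solutions of $(\Delta\zeta')'+E\zeta=0$ generate the pure gauge solutions of Eqs.~(\ref{e1})--(\ref{e4}),
\begin{equation}
W=\Delta\zeta'+\sigma\zeta\,,\quad K=\rho\zeta'+\zeta\,,\quad v=Q^2\zeta'\,,\quad H=-M\zeta'-E\zeta\,.
\end{equation}
They have $G=\zeta$ and $\psi=0$. For $M\neq0$ the zero (\ref{root1}) supplies two more solutions, which have $\psi=\lambda\Phi=-3M\Phi$. Together these span all solutions. {\it Hence the dipole perturbations modulo gauge are described by the single equation (\ref{schr}) with $a$ given by Eq.~(\ref{root1}).}

This is not the test scalar equation used for the dipole in \cite{Azad}. That equation holds for $\delta\phi$ in a particular gauge. Since $\phi'\neq0$, the function $\delta\phi$ is not gauge invariant, and its equation does not detect perturbations with $\delta\phi=0$ in that gauge.

\subsection{Axial and Radial Perturbations}

The axial potential of \cite{BCK} can be written as $V_A=\mu B+R\,(1/R)_{xx}$. For decaying $Z$ this gives
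\begin{equation}
\int\left(|Z_x|^2+V_A|Z|^2\right)dx=\int\left(R^{-2}|(RZ)_x|^2+\mu B|Z|^2\right)dx\ge0\,.
\end{equation}
By this standard argument (cf.~\cite{JRR}) there are no unstable axial modes.

For $l=0$ the throat $a=M$ is a zero of $D$, and Eq.~(\ref{schr}) then coincides with the radial master equation of \cite{GGS}. A single formula thus covers all polar multipoles.

\section{Analytical Methods}

\subsection{Darboux Transformation}\label{sec:darboux}

For real $a$ the potential $V_a$ has a double pole on the real axis. We remove it by a Darboux transformation built on a static solution. This idea was used for the radial perturbations in \cite{GGS}, and for the negative mass Schwarzschild spacetime in \cite{DG}. The task here is to find a suitable static solution for every $l\ge1$.

The analytic function $g=(r-a)\Phi$ satisfies
\begin{equation}
(\Delta g')'+(E-L)g=2\eps\,(\Delta g'+\sigma_ag)\,.\label{geq}
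\end{equation}
We introduce a linear function $k$ and a constant $c$,
\begin{equation}
k(r)=\frac{\sigma_a}{\Delta_a}(ar+r_0^2)\,,\qquad c=\frac{\sigma_a^2r_0^2}{\Delta_a^2}>0\,.
\end{equation}
From $(ar+r_0^2)^2+r_0^2(r-a)^2=\Delta_a\Delta$ and $D(a)=0$ we obtain
\begin{equation}
k'+\frac{k^2+c(r-a)^2}{\Delta}=\frac{2\rho_a\sigma_a}{\Delta_a}=L\,.\label{ric}
\end{equation}
The limit $r\to\infty$ gives $k'+k'^2<L$, that is,
\begin{equation}
-l-1<k'<l\,.\label{slope}
\end{equation}

Let $u$ solve the Legendre equation $(\Delta u')'=Lu$, and set $g=\Delta u'-ku$. Equation (\ref{ric}) implies
\begin{equation}
\Delta g'+kg=c(r-a)^2u\,.\label{mono}
\end{equation}
Differentiating, and eliminating $u$ and $u'$, gives $(\Delta g')'=2\eps(\Delta g'+kg)+(L-2k')g$. Since $k-(r-a)k'=\sigma_a$, this is Eq.~(\ref{geq}) with $E=0$.

Now let $u_\pm$ be the solution that behaves as $|r|^{-l-1}$ for $r\to\pm\infty$, and let $g_\pm$ be the corresponding function $g$. Because $L>0$, $u_\pm$ is positive and monotonic, and it grows as $|r|^l$ at the opposite end. We have $g_\pm\simeq-(l+1+k')\,r\,u_\pm$ at the decaying end and $g_\pm\simeq(l-k')\,r\,u_\pm$ at the growing end. By Eq.~(\ref{slope}), $g_->0$ near $-\infty$ and $g_+<0$ near $+\infty$. By Eq.~(\ref{mono}) both functions $g_\pm\exp\int(k/\Delta)\,dr$ increase, so these signs hold everywhere. Therefore
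\begin{equation}
g_0=g_--g_+
\end{equation}
is a strictly positive static solution, which grows as $|r|^{l+1}$ at both ends.

We now define
\begin{equation}
\chi_0=\frac{r-a}{R\,g_0}\,,\qquad s=-\frac{(\chi_0)_x}{\chi_0}\,,\qquad {\cal A}=\partial_x-s\,,\qquad {\cal A}^\dagger=-\partial_x-s\,.
\end{equation}
Since $1/\chi_0$ is a static solution of Eq.~(\ref{schr}),
\begin{equation}
{\cal A}^\dagger{\cal A}=-\partial_x^2+V_a\,,\qquad {\cal A}{\cal A}^\dagger=-\partial_x^2+\tilde V_a\,,\qquad
\tilde V_a=\frac{(\chi_0)_{xx}}{\chi_0}=2s^2-V_a\,.
\end{equation}
The only real zero of $\chi_0$ is the simple zero at $r=a$. At that point
\begin{equation}
e^{-2f}(\chi_0)_{xx}=\chi_0''+f'\chi_0'=-2\chi_0'\left(\frac{\sigma_a}{\Delta_a}+\frac{g_0'}{g_0}\right)=0
\end{equation}
by Eq.~(\ref{geq}). Thus $\tilde V_a$ is real and smooth on the whole line, and it is $O(x^{-2})$ at infinity.

For $\omega\ne0$ the operator ${\cal A}$ maps the solutions of Eq.~(\ref{schr}) bijectively to those of the regular equation
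\begin{equation}
-\chi_{xx}+\tilde V_a\chi=\omega^2\chi\,,\label{partner}
\end{equation}
with inverse $\omega^{-2}{\cal A}^\dagger$. Both maps preserve exponential decay.

\subsection{Matching of Outgoing Solutions}\label{sec:jost}

Let $Z^\pm\sim e^{\pm i\omega x}$ be the solutions of Eq.~(\ref{schr}) that are outgoing at $x\to\pm\infty$. The unstable frequencies are the zeros of their Wronskian in $\im\omega>0$.

For fixed $l\ge2$ we have $V_a=L/x^2+O(|x|^{-3}\ln|x|)$ at both ends, locally uniformly in $M$. The usual Volterra construction of Jost solutions therefore applies \cite{Newton}. The functions $\omega^lZ^\pm$ are analytic for $\im\omega>0$ and jointly continuous in $(\omega,M)$ for $\im\omega\ge0$. At $\omega=0$ they are nonzero static solutions that decay as $|x|^{-l}$ at the respective end. When $a$ lies on or near the real axis, we continue them past $a$ along a fixed small semicircle. By Sec.~\ref{sec:master} the result does not depend on the path. Hence the Wronskian stays continuous when $a$ becomes real.

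\subsection{Integral Identities}\label{sec:int}

For $|M|<M_l$ the potential is smooth but complex, and we use two multiplier identities. In this subsection $r_0=1$.

The first identity concerns purely imaginary frequencies. In terms of $\hat g=g/\sqrt B$ we have $\eps^2e^{2f}\hat g'=\eps\sqrt B\,W$, and Eq.~(\ref{Wp}) becomes
\begin{equation}
\left(\eps^2e^{2f}\hat g'\right)'=\eps^2(N-\omega^2)\,\hat g\,,\qquad N=B\left(L-1-\frac{\sigma^2}{\Delta}\right),\qquad N'=\frac{B'D}{\Delta}\,.\label{ghat}
\end{equation}
Suppose that $a$ is not real and that there is an unstable mode with real $\omega^2$. Define the real functions $n_\pm=e^{2f}|\hat g'|^2\pm(N-\omega^2)|\hat g|^2$. Multiplying Eq.~(\ref{ghat}) by the conjugate of $\hat g$ gives $\int\eps^2n_+dr=0$. The imaginary part of this relation is $\int|\eps|^2(\re\eps)\,n_+dr=0$. Equation (\ref{ghat}) also implies
\begin{equation}
\left(|\eps|^2n_-\right)'=|\eps|^2\left[2(\re\eps)\,n_+-2f'e^{2f}|\hat g'|^2-N'|\hat g|^2\right].
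\end{equation}
Integrating, and using $|\eps|^2D=\mu$, we find that such a mode must satisfy
\begin{equation}
J\equiv\int_{-\infty}^\infty\left[\frac{4M}{\Delta^2}|W|^2+\frac{\mu B'}{\Delta}|\hat g|^2\right]dr=0\,.\label{J}
\end{equation}

The second identity is of Morawetz type \cite{Morawetz}. We assume that
\begin{equation}
|M|\le M_{\max}\,,\qquad |a|\le2\,,\qquad |\im a|\ge\tfrac12\,,\qquad \re V_a>0\,,\label{hyp}
\end{equation}
and write $\lesssim$ for inequalities with constants that depend only on $M_{\max}$. We place $x=0$ at the photon sphere and set $w=(1+x^2)^{-3/2}$. The difference
\begin{equation}
V_a-LB=B\left[1-\rho^2/\Delta+4\rho_a\eps+2\Delta_a\eps^2\right]\label{rem}
\end{equation}
and its $x$ derivative are $\lesssim w$ in modulus, while $-\operatorname{sgn}(x)B_x\gtrsim|x|(1+x^2)^{-2}$.

Let $Z$ be an unstable mode with $\omega^2=\nu+i\eta$, normalized by $\int w|Z|^2dx=1$. Multiplying Eq.~(\ref{schr}) by $\bar Z$ and integrating gives, with $L^2$ norms,
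\begin{equation}
\nu>0\,,\qquad \|Z_x\|^2\le\nu\|Z\|^2\,,\qquad |\eta|\,\|Z\|^2\lesssim1\,,\qquad |\eta|\lesssim 1\,.
\end{equation}
The flux $j=\im(\bar ZZ_x)$ obeys $j_x=(\im V_a-\eta)|Z|^2$, so $|j|\lesssim1$. It follows that
\begin{equation}
\int|\im V_a-\eta|\,|j|\,dx\lesssim1+|\eta|\,\|Z\|\,\|Z_x\|\lesssim1+\sqrt\nu\,.\label{err}
\end{equation}

The function $F=|Z_x|^2+(\nu-\re V_a)|Z|^2$ satisfies
\begin{equation}
F_x=-(\re V_a)_x|Z|^2+2(\im V_a-\eta)j\,.
\end{equation}
We integrate this from $-\infty$ if $x\le0$ and from $+\infty$ if $x\ge0$. In both cases the term $LB_x$ contributes negatively, so $F\lesssim1+\sqrt\nu$. If $\nu\ge2\max\re V_a$, this gives $|Z|^2\lesssim(1+\sqrt\nu)/\nu$, and the normalization forces $\nu\lesssim1$. In every case, therefore,
\begin{equation}
|\omega|^2\lesssim L\,.\label{bound}
\end{equation}

Finally, let $b(x)$ be real, with $|b|\le1$ and bounded derivatives. Then
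\begin{equation}
\left[bF+b_x\re(\bar ZZ_x)-\tfrac12b_{xx}|Z|^2\right]_x=2b_x|Z_x|^2-\tfrac12b_{xxx}|Z|^2+bF_x\,.
\end{equation}
Integrating, and using Eqs.~(\ref{err}) and (\ref{bound}), we obtain
\begin{equation}
\int\left(2b_x|Z_x|^2-L\,bB_x|Z|^2\right)dx\lesssim l+\int|b_{xxx}|\,|Z|^2dx\,.\label{mor}
\end{equation}

\section{Results and Discussion}

\subsection{Unstable polar modes}\label{sec:count}

We first show that the master equation of a real zero $a$ has exactly one unstable mode. By Sec.~\ref{sec:darboux} its unstable modes correspond to the decaying solutions of Eq.~(\ref{partner}). The operator $-\partial_x^2+\tilde V_a$ is self-adjoint with essential spectrum $[0,\infty)$. Hence $\omega=i\beta$ with $\beta>0$, and we have to count the negative eigenvalues $-\beta^2$.

The function $\chi_0$ is a zero energy solution. It decays as $|x|^{-l-1}$ and vanishes only at $r=a$. The trial function that equals $\chi_0$ for $r>a$ and zero for $r<a$ has zero energy. If the operator were nonnegative, this function would minimize the energy and so solve the differential equation. Its kink excludes this, and thus there is a negative eigenvalue.

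On the other hand, every trial function that vanishes at $r=a$ satisfies
\begin{equation}
\int\left(|\chi_x|^2+\tilde V_a|\chi|^2\right)dx=\int\chi_0^2\,\left|(\chi/\chi_0)_x\right|^2dx\ge0\,.
\end{equation}
Two independent eigenfunctions with negative eigenvalues would have a linear combination that vanishes at $r=a$ and has negative energy. So there is only one.

Together with Secs.~\ref{sec:master} and \ref{sec:dip} this proves our main result.

\medskip\noindent{\bf Result 1.} {\it For every $M\neq0$ there is exactly one unstable mode with $l=1$. For every $l\ge2$ and $|M|>M_l$ there are exactly two unstable modes, and for $|M|=M_l$ there is at least one. The frequencies of these modes are purely imaginary.}\medskip

The masses $M_l$ increase with $l$ and approach $(2l+1)r_0/4$ from below. The first values of the closed formula (\ref{roots}) are
\begin{equation}
\begin{array}{c|ccc}
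l&2&3&4\\ \hline
M_l/r_0&\ \sqrt{24}/5\ &\ \sqrt{120}/7\ &\ \sqrt{360}/9\ \\
M_l/r_T&0.321&0.346&0.355
\end{array}
\end{equation}
For comparison, $M/r_T\to1/e\approx0.368$ as $M/r_0\to\infty$.

\subsection{Dipole mode for small masses}

The dipole instability needs no minimal mass, but it becomes slow as $M\to0$.

\medskip\noindent{\bf Result 2.} {\it The growth rate of the dipole mode is $\beta=3|M|r_0^{-2}\,[1+o(1)]$ as $M/r_0\to0$.}\medskip

To prove this we set $r_0=1$ and let $M\to0^+$, so that $a\to-\infty$ and $f\to0$ uniformly. We put $\tau=1/|a|\simeq3M$, $y=\tau r$ and $\omega=i\tau\kappa$, with fixed $\kappa>0$. Away from $y=0$ and $y=-1$, the equation for $z=\sqrt\Delta\,\Phi$ tends to
\begin{equation}
z_{yy}=\left[\kappa^2+\frac2{(1+y)^2}\right]z\,,\qquad\text{with solutions}\qquad
z^\pm=e^{\mp\kappa y}\left(\kappa\pm\frac1{1+y}\right).
\end{equation}
The coefficients converge uniformly for $|y|\ge2$, where the limiting bracket exceeds $\kappa^2$. Hence the real solutions $\Phi^\pm$ that decay at $\pm\infty$ can be normalized so that $\sqrt\Delta\,\Phi^\pm\to z^\pm$ there. The convergence, with that of the derivatives, extends to $\pm y>0$, where we pass $y=-1$ on a semicircle.

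Near the throat we write the master equation as $(\Delta\Phi')'=q\Phi$. Here $q=U_a-E=O(\tau^2\Delta)$ for $|y|\le1/2$. On the left side we define $\vartheta=\pi/2+\arctan r$, $p=\Delta(\Phi^-)'$ and $A=(\Phi^--\vartheta p)/\tau$. They satisfy
\begin{equation}
\frac{dp}{dy}=qA+\frac{q\vartheta}{\tau}\,p\,,\qquad \frac{dA}{dy}=-\frac{q\vartheta}{\tau}A-\frac{q\vartheta^2}{\tau^2}\,p\,.
\end{equation}
For $-1/2\le y\le0$ we have $\vartheta=O(\Delta^{-1/2})$, so all coefficients are bounded uniformly in $\tau$. The data at $y=-1/2$ are bounded too. Thus $A$ and $p$ are uniformly bounded and uniformly Lipschitz in $y$.

At fixed $y<0$ we have $\sqrt\Delta\,\Phi^-=|y|A+p+o(1)$. Letting $y\to0$ shows that $p(0)\to z^-(0)=\kappa-1$. At $r=0$, therefore, $(\Phi^-,\Phi^{-\prime})\to(\kappa-1)(\pi/2,1)$. The mirror argument gives $(\Phi^+,\Phi^{+\prime})\to(\kappa+1)(\pi/2,-1)$. Hence
\begin{equation}
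\left(\Phi^+\Phi^{-\prime}-\Phi^-\Phi^{+\prime}\right)\big|_{r=0}\to\pi(\kappa^2-1)\,.
\end{equation}
For small $\tau$ the Wronskian thus changes sign arbitrarily close to $\kappa=1$. Its zero is the unique unstable mode of Result 1, which proves Result 2.

The rate has a simple heuristic interpretation, which also provides an independent check. A point scalar charge $Q$ with acceleration $\alpha$ feels the radiation reaction force $\frac13Q^2\dot\alpha$ \cite{Quinn}, and for a phantom field the sign is reversed. The mouth with negative mass then obeys $-|M|\alpha=-\frac13Q^2\dot\alpha$. The solution is a runaway with rate $3|M|/Q^2\simeq3|M|/r_0^2$.

\subsection{Oscillatory instability}

At $|M|=M_l$ the two master equations coincide, and so do their unstable frequencies and eigenfunctions. The instability does not end there.

\medskip\noindent{\bf Result 3.} {\it For each $l\ge2$ and all $|M|<M_l$ sufficiently close to $M_l$, there is a pair of unstable modes with frequencies $\omega$ and $-\bar\omega$, where $\re\omega\neq0$.}\medskip

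At $M=M_l$ the Wronskian of Sec.~\ref{sec:jost} has an isolated zero at $\omega=i\beta$. By Hurwitz's theorem the Wronskian for $a_+$ has a nearby zero when $M$ is close to $M_l$. For $M<M_l$, complex conjugation gives a mode for $a_-=\bar a_+$ with frequency $-\bar\omega$. As $M\to M_l$ the analytic functions $W$ and $\hat g$ of these modes converge to those of the threshold mode, with uniform exponential decay. By Eq.~(\ref{J}) it therefore suffices to show that $J>0$ for the threshold mode.

Set $r_0=1$ and $M=M_l$, so that $a=-3M/\mu<0$. Since $\sigma^2/\Delta\le1+4M^2$, we have $N/B\ge\mu-4M^2=\mu/(2l+1)^2>0$. Taking $\hat g$ real, Eq.~(\ref{ghat}) gives
\begin{equation}
\eps^2e^{2f}\hat g\,\hat g'=-\int_r^\infty\eps^2n_+\,dr<0\qquad(r>a)\,,
\end{equation}
so $|\hat g|$ decreases for $r\ge0$. Now $B'$ is positive for $r<2M$ and negative for $r>2M$. Moreover $B'/\Delta=\frac12(e^{2f}/\Delta^2)'+2Me^{2f}/\Delta^3$, and $f$ increases. Hence
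\begin{equation}
J\ge\mu\,\hat g(2M)^2\int_0^\infty\frac{B'}{\Delta}\,dr\ge\mu\,\hat g(2M)^2e^{2f(0)}\left(\frac{3\pi M}{8}-\frac12\right)>0\,,
\end{equation}
because $M\ge\sqrt{24}/5$. This proves Result 3.

The result fits the numerical findings of \cite{Charged}. There the $l=2$ mode becomes unstable at $M/r_T\approx0.3$, slightly below our value $0.321$, while its real part falls rapidly towards zero. A similar merger of two unstable modes has been found numerically for the radial perturbations of rotating five-dimensional wormholes \cite{EP}.

\subsection{Stable multipoles}

We now turn to the converse statements.

\medskip\noindent{\bf Result 4.} {\it (i) On every bounded range of $M/r_0$ there is an $l_0$ such that no unstable modes exist for $l\ge l_0$. (ii) For sufficiently small $|M|/r_0$ no unstable modes exist for any $l\ge2$.}\medskip

We again set $r_0=1$. For bounded $M$ and $l\to\infty$ the zeros $a_\pm$ tend to $\pm i$. Together with Eq.~(\ref{rem}) this shows that the assumptions (\ref{hyp}) hold for large $l$. Suppose that there is an unstable mode. In Eq.~(\ref{mor}) we choose $b=x/\sqrt{x^2+\delta^2}$ with $\delta=l^{-1/3}$. Then $|b_{xxx}|\lesssim\delta^{-3}w$, and we find
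\begin{equation}
\frac1\delta\int_{|x|<\delta}\left(|Z_x|^2+l^2x^2|Z|^2\right)dx+l^2\delta\int_{|x|>\delta}w|Z|^2dx\lesssim l\,.
\end{equation}
The first integral is $\gtrsim l\int_{|x|<\delta}|Z|^2dx$. On $|x|\ge l^{-1/2}$ this holds pointwise. On $|x|\le l^{-1/2}$ it follows by rescaling, since the harmonic oscillator on $[-1,1]$ has a positive lowest Neumann eigenvalue. The normalization of $Z$ now gives $l^{4/3}\lesssim l$, which fails for large $l$. This proves (i).

By (i) it is enough to prove (ii) for each fixed $l\ge2$. At $M=0$ we have $a=\pm i\sqrt{L/\mu}$ and $|r-a|^2>\Delta$, so $\re V_a\ge(L-4)B$. Since $V_a/B$ converges uniformly as $M\to0$, the assumptions (\ref{hyp}) hold for small $M$.

Suppose that there are unstable modes for a sequence $M\to0$. By Eq.~(\ref{bound}) a subsequence of their frequencies converges to some $\omega$ with $\im\omega\ge0$. By Sec.~\ref{sec:jost} the massless master equation then has a nonzero solution that is outgoing at both ends, or static and decaying if $\omega=0$. The static case contradicts $\re V_a>0$.

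For $\omega\ne0$ consider the function $v$ of Eq.~(\ref{rec}). At $M=0$, Eq.~(\ref{KG}) says that $Rv$ obeys the axial equation \cite{Azad}, whose potential is real and positive. This equation has no nonzero solution that is outgoing at both ends, by positivity if $\im\omega>0$ and by flux conservation if $\omega$ is real. Hence $v=0$, which means $Z\propto R\,e^{-\lambda r}/(r-a)$. This function cannot behave as $e^{i\omega r}$ at one end and as $e^{-i\omega r}$ at the other. The contradiction proves (ii).

\subsection{Comparison of massive wormholes and black holes}

The identities of Sec.~\ref{sec:master} are algebraic in $r_0^2$ and $Q^2$. They therefore also hold for $Q^2<0$, where they decouple the $l\ge2$ polar perturbations of the Fisher--Janis--Newman--Winicour spacetime with an ordinary scalar field \cite{Fisher,JNW}.

In the Schwarzschild limit $r_0^2=-M^2$ we have $R=r+M$, and the zeros of $D$ lie at $R=2M$ and $R=-6M/\mu$. For the first zero $V_a$ is the test scalar potential. For the second it is the Zerilli potential \cite{Zerilli},
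\begin{equation}
V_a=\left(1-\frac{2M}{R}\right)\frac{\mu^2LR^3+6\mu^2MR^2+36\mu M^2R+72M^3}{R^3(\mu R+6M)^2}\,.
\end{equation}
For a black hole neither zero lies outside the horizon. For negative mass the second one lies in the physical region, and that spacetime has unstable polar modes \cite{GD,DG}. In a wormhole $r$ covers the whole line, so every real zero lies in the physical region.

Let $M\neq0$, and let $l_*$ be the largest $l\ge1$ with $M_l<|M|$. Including the radial mode and all values of $m$, the wormhole has at least
\begin{equation}
1+3+\sum_{l=2}^{l_*}2(2l+1)=2(l_*+1)^2-4
\end{equation}
unstable modes. For small masses the number is exactly four, by Result 4. For large masses the lower bound grows as $8M^2/r_0^2$. The similarity to a black hole found for the scalar and axial modes in \cite{BCK} thus does not extend to the polar sector.

\section{Conclusions}

We have reduced the polar perturbations of the Ellis--Bronnikov wormholes to the master equation (\ref{schr}), taken once for each zero of the polynomial $D$. Each real zero produces exactly one unstable mode. The known radial instability is thus the first member of an infinite family. The dipole member is present for every nonzero mass, and each multipole $l\ge2$ contributes two members for $|M|>M_l$.

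For $|M|<M_l$ the two potentials are complex conjugate. In this range we have proved instability near $M_l$ and the absence of unstable modes near $M=0$. We have not determined the mass at which the oscillating pair crosses the real axis, and the constants in Result 4 are not explicit. Finding this mass now requires only a single second order equation.

It would be interesting to know whether the decoupling extends to the charged wormholes of \cite{Charged}. Attempts to stabilize massive wormholes by charge or rotation will have to control the dipole mode as well as the radial one.

\end{document}
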